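\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\allowdisplaybreaks[2]
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{One Cutoff Phase Space Slicing Beyond Leading Power:\\
Cutoff Corrections to $tW$ Associated Production in Hadron Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A slicing calculation is exact only when its cutoff vanishes. We compute
the error at finite cutoff for $tW$ production, and for other hadronic
processes whose Born final state consists of massive colored particles
and color singlets. At next-to-leading order the error is an asymptotic
series in integer powers of $s_{\min}$ with one logarithm at each power,
and we give a formula for every coefficient. The first power is worked out
including its constant term. Its soft part is a differential operator
acting on the Born cross section, with elementary coefficients for $tW$.
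Its collinear part is a one-dimensional integral over a derivative of the
tree-level matrix element. Adding them lowers the error from
$O(s_{\min}\ln s_{\min})$ to $O(s_{\min}^2\ln s_{\min})$. Using the
expansion by regions, we also derive the leading logarithm of the
zero-jettiness power correction to $tW$ production at
next-to-next-to-leading order, in all partonic channels. It contains a
term that is absent for color singlets.
\end{abstract}
\maketitle

\section{Introduction}

Of the three single top production modes, $gb\to tW$ is the only one with
no massless parton in its Born final state. Its next-to-leading order (NLO)
QCD corrections were computed in Refs.~\cite{Zhu,CT}. Cao~\cite{Cao} gave
the virtual corrections analytically, together with the soft and collinear
factors of the one cutoff slicing method~\cite{GG}. The two-loop
amplitudes~\cite{twoloop} and the two-loop $N$-jettiness soft
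function~\cite{soft2}, which are needed at next-to-next-to-leading order
(NNLO), have since become available.

All of these unresolved factors hold at leading power in the cutoff. The
cutoff must therefore be very small, which causes large numerical
cancellations. For color singlet production this has been remedied by
computing power corrections. The leading logarithms of the first power are
known at NLO and NNLO~\cite{Moult,BLP}. The complete NLO term is known for
Drell--Yan and Higgs production~\cite{NLL} and for $q\bar q$ annihilation
into any colorless state~\cite{AMPP}. There are NLO results with one
massless jet~\cite{jet}. For a transverse momentum cutoff, higher powers
for color singlets~\cite{COR} and the linear term for massive
leptons~\cite{BGT} have been studied. We are not aware of a calculation of
the power corrections to an invariant mass or jettiness cutoff for
hadroproduction of a heavy quark.

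In this paper we supply that calculation. There are three results:
\begin{enumerate}
\item the NLO slicing error to all powers, Eq.~(\ref{allpowers});
\item the complete first power, Eq.~(\ref{complete}), for any number of
massive partons and with elementary soft coefficients for $tW$;
\item the NNLO leading logarithm for $tW$, Eq.~(\ref{nnlo}).
\end{enumerate}
The first two use only properties of tree amplitudes. The third also
assumes the expansion by regions, as does its color singlet
counterpart~\cite{Moult}.

Section II defines the slicing error and Sec.~III collects the tree-level
input. Section IV expands the resolved cross section in the cutoff.
Section V evaluates the first power, and Sec.~VI treats NNLO.

\section{Short review of the slicing method and its error}

Two partons with momenta $p_1$ and $p_2$ produce a system $X$ of total
momentum $Q$ and one massless parton of momentum $k$. The colored particles
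in $X$ are massive and have momenta $q_I$. We use units with $Q^2=1$. The
emission is resolved if
\begin{equation}
U\equiv2p_1\cdot k>\delta,\qquad V\equiv2p_2\cdot k>\delta,\qquad
\delta=s_{\min}/Q^2 . \label{cut}
\end{equation}
This is the invariant criterion from which Ref.~\cite{Cao} starts, applied
to the massless pairs. It also removes the soft region, so we do not need
the color-dependent boundaries used later in that paper. Equation
(\ref{cut}) is the zero-jettiness cut of Ref.~\cite{AMPP} as well.

We project each event onto a Born point by preserving $Q^2$, the rapidity
of $X$, and the momenta of $X$ in its Collins--Soper rest frame. This is
the usual initial-state mapping~\cite{FNO}. In that frame the Born partons
have $P_{1,2}=(1,\mathbf 0,\pm1)/2$, and
\begin{align}
p_1&=\tfrac12(1+V)(1,\mathbf e\sin\chi,\cos\chi),&
p_2&=\tfrac12(1+U)(1,\mathbf e\sin\chi,-\cos\chi),\nonumber\\
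k&=p_1+p_2-P_1-P_2,&
\sin^2\chi&=\frac{UV}{(1+U)(1+V)}. \label{kin}
\end{align}
Here $\mathbf e$ is a transverse unit vector of azimuth $\phi$, and
$\hat s=1+U+V$. The momentum fractions are related to their Born values
$\bar x_i$ by
\begin{equation}
x_1=\bar x_1\sqrt{\hat s\,\frac{1+V}{1+U}},\qquad
x_2=\bar x_2\sqrt{\hat s\,\frac{1+U}{1+V}} . \label{fractions}
\end{equation}

At fixed $2p_i\cdot k$, the change from $x_i$ to $\bar x_i$ shifts $\hat s$
by a constant and the rapidity by a function of $\hat s$. Its Jacobian is
therefore one. The emission phase space is $dU\,dV\,d\phi/(32\pi^3\hat s)$.
With $d\Pi=d\bar x_1d\bar x_2\,d\Phi_X/2$, the Born and real cross sections
are
\begin{gather}
d\sigma_B=d\Pi\,f_1f_2B,\qquad
d\sigma_R=\frac{\alpha_s}{\pi}\,d\Pi\int\frac{dU}{U}\frac{dV}{V}\,G(U,V),
\nonumber\\
G=\frac{f_1(x_1)f_2(x_2)}{(1+U+V)^2}\,F(U,V),\qquad
F=\frac{UV}{4g_s^2}\langle|\mathcal M|^2\rangle . \label{G}
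\end{gather}
The squared amplitudes $B$ and $|\mathcal M|^2$ are averaged over initial
and summed over final spins and colors. Brackets denote the average over
$\phi$. Parton densities without arguments are taken at $\bar x_i$, and we
write $D_i=xf_i'(x)/f_i(x)$. The scales are fixed by the Born point. Sums
over channels and beam assignments are implied.

The slicing method adds the resolved integral to the Born, virtual and
unresolved terms. The latter form the polynomial in $\ln\delta$ for which
the sum tends to the NLO cross section as $\delta\to0$. We define the
error $E$ by
\begin{equation}
d\sigma_{\rm NLO}=d\sigma_{\rm slicing}(\delta)
+\frac{\alpha_s}{\pi}\,d\Pi\,E(\delta). \label{error}
\end{equation}
We compute $E$ at each Born point, so any cuts on the projected variables
are allowed. For another infrared-safe observable one adds the real
integral of the difference between its true and projected values, which
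needs no cutoff~\cite{P2B}.

\section{Tree level matrix elements}

For $g(P_1)\,b(P_2)\to t(q)\,W^-$ we set $m=m_t$ and define
\begin{equation}
\alpha=2P_1\cdot q,\qquad \beta=2P_2\cdot q,\qquad q_T^2=\alpha\beta-m^2 .
\end{equation}
The known Born result~\cite{Tait}, with $V_{tb}=1$ and weak coupling $g_w$,
can be written as
\begin{equation}
B=\frac{g_s^2g_w^2}{4N_C}\left\{\left(2+\frac{m^2}{m_W^2}\right)
\left[(m^2-m_W^2)\frac{\alpha\beta-m^2s}{\alpha^2s}
+\frac{(\alpha-s)^2}{2\alpha s}\right]+2\right\}, \label{born}
\end{equation}
where $s=\alpha+\beta-m^2+m_W^2$. Derivatives of $B$ in $\alpha$ and
$\beta$ are taken at fixed masses, before setting $s=1$. The color
correlations $c_{ij}=-\mathbf T_i\cdot\mathbf T_j$ are numbers:
\begin{equation}
c_{12}=c_{1t}=\frac{N_C}{2},\qquad c_{2t}=-\frac1{2N_C}.
\end{equation}

The real channels are $gb\to tWg$, $qb\to tWq$, $\bar qb\to tW\bar q$,
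$gg\to tW\bar b$ and $q\bar q\to tW\bar b$. Apart from $U$, $V$ and
$2q\cdot k$, their propagator denominators are $\hat s$, $Q^2$,
$2p_i\cdot q$, $(p_i-p_W)^2-m^2$ and $(p_W+k)^2-m^2$. Only the last can
vanish, at the $t\bar t$ resonance. We keep a nonzero width in it, or
remove the resonant diagrams~\cite{DR}. In either case each incoming gluon
is given physical polarizations, with the other beam as reference. The
resonant diagrams have no soft or collinear poles.

For a general process we likewise assume that $U$, $V$ and
$w_I=2q_I\cdot k$ are the only denominators that vanish. Collinear
factorization then gives
\begin{equation}
G(0,V)=\tfrac12(1-z)P_{c1}(z)\,f_1(\bar x_1/z)f_2\,B_{c2},\qquad
z=\frac1{1+V}. \label{AP}
\end{equation}
Here $c$ is the parton that enters the Born process, and the splitting
functions are normalized so that $P_{qq}=C_F(1+z^2)/(1-z)$.

\section{Resolved real emission corrections to all powers}

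\subsection{Smoothness of the integrand}

With a massive emitter, $G$ has no Taylor expansion at $U=V=0$, because
$\langle1/w_I\rangle$ is the inverse square root of a quadratic form. We
therefore split the phase space at $U=V$. In the half $U<V$ we put
\begin{equation}
U=rV,\qquad H(r,V)=G(rV,V),\qquad 0\le r\le1 .
\end{equation}
The other half follows from $1\leftrightarrow2$.

Let $\mathbf y=\sqrt r\,\mathbf e$. The momenta in Eq.~(\ref{kin}) are
real analytic in $(\mathbf y,V)$, and $k$ is $V$ times an analytic null
vector of positive energy. Hence $w_I$ is $V$ times a positive analytic
function. The azimuthal average of an analytic function of $\mathbf y$ is
analytic in $r$. It follows that $F=A(r,V)/(rV^p)$ for some integer $p$
and analytic $A$.

By collinear factorization, $F$ is bounded as $r\to0$ at fixed $V>0$, so
$r$ divides $A$. By soft factorization, $F$ is bounded as $V\to0$ at fixed
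$r>0$, so $V^p$ divides $A/r$. Thus $F$ is analytic in $(r,V)$, including
at $r=V=0$.

To expand through order $\delta^N$ we assume that the parton densities,
continued by zero to $x>1$, have $2N+2$ continuous derivatives. Then so
does $H$. Moreover $H$ vanishes at large $V$, because
$x_1\ge\bar x_1\sqrt{1+V}$.

\subsection{Expansion in the cutoff}

The resolved integral over this half is
$\int_\delta^\infty W(\delta')\,d\delta'/\delta'$, where
\begin{equation}
W(\delta)=\int_\delta^\infty\frac{dV}{V}\,H(\delta/V,V).
\end{equation}
We expand $W$ by the standard finite-part method. Define
\begin{equation}
h_n(V)=\frac{\partial_r^nH(0,V)}{n!},\qquad
g_n(r)=\frac{\partial_V^nH(r,0)}{n!},\qquad
H_{nl}=\frac{\partial_r^n\partial_V^lH(0,0)}{n!\,l!}.
\end{equation}
The symbol $\Pf$ means that powers and logarithms diverging at the lower
limit are dropped. Thus $\Pf\int_0^1x^{j-1}dx$ equals $1/j$ for $j\ne0$
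and vanishes for $j=0$.

For $V>1$, Taylor's theorem in $r$ gives
$\sum_{n\le N}\delta^n\int_1^\infty h_nV^{-n-1}dV+O(\delta^{N+1})$. For
$V<1$, let $T_r$ and $T_V$ take the Taylor polynomial of degree $N$ in each
variable, and write
\begin{equation}
H=T_r(1-T_V)H+(1-T_r)T_VH+T_rT_VH+(1-T_r)(1-T_V)H .
\end{equation}
The four terms contribute as follows.
\begin{enumerate}
\item The first gives $\sum_n\delta^n\int_\delta^1V^{-n-1}(1-T_V)h_n\,dV$.
Each integrand is $O(V^{N-n})$, so moving the lower limit to zero costs
$O(\delta^{N+1})$.
\item The second gives the same expression with $g_n$, after the
substitution $V=\delta/r$.
\item In the third, a monomial $r^nV^l$ integrates to
$\delta^n/(l-n)+\delta^l/(n-l)$ if $l\neq n$, and to $-\delta^n\ln\delta$
if $l=n$. The non-logarithmic terms complete the previous integrals to
finite parts.
\item The fourth is $O((rV)^{N+1})$ and contributes
$O(\delta^{N+1}\ln\delta)$.
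\end{enumerate}
The coefficient of $\delta^n$ in $W$ is therefore
\[
-H_{nn}\ln\delta+\Pf\int_0^\infty h_nV^{-n-1}dV+\Pf\int_0^1g_nr^{-n-1}dr .
\]
Call the $n=0$ term $W_0$. The resolved integral equals a polynomial in
$\ln\delta$ minus $\int_0^\delta(W-W_0)\,d\delta'/\delta'$. The last
integral is the error defined in Eq.~(\ref{error}), so
\begin{align}
E(\delta)={}&\sum_{n=1}^N\frac{\delta^n}{n}\left[
\Big(\frac1n-\ln\delta\Big)H_{nn}
+\Pf\!\int_0^\infty\frac{h_n(V)}{V^{n+1}}\,dV
+\Pf\!\int_0^1\frac{g_n(r)}{r^{n+1}}\,dr\right]\nonumber\\
&+(1\leftrightarrow2)+O(\delta^{N+1}\ln\delta). \label{allpowers}
\end{align}
There are no fractional powers and no higher logarithms. For $tW$ at fixed
collider energy the Born phase space is compact, so the remainder is
uniform on it.

At a fixed Born point with $\bar x_i<1$, the densities need only $N+1$
derivatives at $x=1$. That endpoint is reached only for $V$ bounded away
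from zero, where the expansion in $r$ alone suffices.

\section{The first power correction}

We now evaluate the $n=1$ term of Eq.~(\ref{allpowers}). Write
$G=G_0+G_1+\dots$, with $G_n$ homogeneous of degree $n$ in $(U,V)$. Then
$g_1(r)=G_1(r,1)$ and $H_{11}=g_1'(0)$.

For a function $f(k)$ of degree $-1$, define
\begin{equation}
\mathcal S[f]=\int_0^1\frac{dr}{r^2}\langle UVf\rangle\Big|_{(U,V)=(r,1)}
+\int_0^1\frac{dr}{r^2}\langle UVf\rangle\Big|_{(U,V)=(1,r)} . \label{S}
\end{equation}
These are finite parts, except that $\int_0^1dr/r$ is assigned the value
$L_1$ in the first integral and $L_2$ in the second. In the end
$L_1=L_2=1-\ln\delta$; the labels record which beam a logarithm comes from.
The terms of Eq.~(\ref{allpowers}) containing $H_{11}$ and $g_1$ then add
up to $\delta\,I_S$, where
\begin{equation}
I_S=\mathcal S[G_1/(UV)] .
\end{equation}

\subsection{Color dipoles at subleading power}

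The subleading soft theorem for tree amplitudes~\cite{LBK,Czakon} states
that a gluon of color $a$ is emitted with amplitude
\begin{equation}
\mathcal M^a=g_s\sum_i\mathbf T_i^a\,
\frac{\varepsilon^*\!\cdot p_i+\eta_i\,\varepsilon^*_\mu k_\nu J_i^{\mu\nu}}
{p_i\cdot k}\,\mathcal M_0+O(k). \label{low}
\end{equation}
The sum runs over the colored Born partons, with $\eta_i=+1$ for outgoing
and $\eta_i=-1$ for incoming ones. The Lorentz generator $J_i^{\mu\nu}$ is
$p_i^\mu\partial_i^\nu-p_i^\nu\partial_i^\mu$ plus a spin part. The Born
amplitude $\mathcal M_0$ is continued smoothly to on-shell momenta that
are not conserved.

The spin part is an infinitesimal little-group rotation. It is
anti-Hermitian and commutes with color, so it cancels in the spin-summed
interference with the eikonal term. The orbital part differentiates
$B_{ij}=-\langle\mathcal M_0|\mathbf T_i\cdot\mathbf T_j|\mathcal M_0\rangle$.
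Eliminating $\mathbf T_i^2$ by color conservation, and writing
$w_i=2p_i\cdot k$, we obtain
\begin{align}
\frac{|\mathcal M|^2}{4g_s^2}&=\sum_{i<j}\left[\Omega_{ij}
-\eta_i\,d_{ij}\cdot\partial_i-\eta_j\,d_{ji}\cdot\partial_j\right]B_{ij}
+O(k^0),\label{dipoles}\\
\Omega_{ij}&=\frac{2p_i\cdot p_j}{w_iw_j}-\frac{m_i^2}{w_i^2}
-\frac{m_j^2}{w_j^2},\qquad
d_{ij}=\left(\frac{m_i^2}{w_i^2}-\frac{p_i\cdot p_j}{w_iw_j}\right)k
-\frac{p_i}{2w_i}+\frac{p_j}{2w_j}.\nonumber
\end{align}
One has $p_i\cdot d_{ij}=0$ and $d_{ij}+d_{ji}=-\Omega_{ij}k$. Each dipole
is therefore evaluated at shifted momenta that are on shell and conserved,
and the continuation drops out. Shifted forms of this kind appear in
Ref.~\cite{shift}, and the same theorem was applied to renormalons in top
pair production in Ref.~\cite{MMNO}.

\subsection{Soft gluon contribution}

\subsubsection{Any number of massive partons}

Expanding Eq.~(\ref{kin}) at fixed $U/V$, with
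$k_\perp=\sqrt{UV}\,(0,\mathbf e,0)$, gives
\begin{gather}
k=VP_1+UP_2+k_\perp+O(V^3),\qquad p_i=P_i+e_i+O(V^2),\nonumber\\
e_1=VP_1+\tfrac12k_\perp,\qquad e_2=UP_2+\tfrac12k_\perp .
\end{gather}
The $q_I$ are fixed, so we set $e_I=0$. Since $k$ has no second-order
term, the denominators $w_i$ need no expansion. To first order
$x_1=\bar x_1(1+V)$ and $x_2=\bar x_2(1+U)$. Equations~(\ref{G}) and
(\ref{dipoles}) then give
\begin{align}
\frac{G_1}{UV}=f_1f_2\sum_{i<j}\Big\langle\Big\{&\Omega_{ij}\big[V(D_1-2)
+U(D_2-2)+e_1\cdot\partial_1+e_2\cdot\partial_2\big]\nonumber\\
&+\Omega'_{ij}-\eta_i\,d_{ij}\cdot\partial_i-\eta_j\,d_{ji}\cdot\partial_j
\Big\}B_{ij}\Big\rangle . \label{G1}
\end{align}
Here $\Omega'_{ij}=2(e_i\cdot p_j+e_j\cdot p_i)/(w_iw_j)$, and all hard
momenta are at the Born point.

The quantities $U$, $V$ and $e_i$ are linear in $k$, and
$1/w_i=2p_j\cdot k/(w_iw_j)$. Every term in Eq.~(\ref{G1}) is thus a
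$k$-independent coefficient times $k^\mu/(w_iw_j)$. To obtain $I_S$ one
replaces this factor by $K_{ij}^\mu=\mathcal S[k^\mu/(w_iw_j)]$.

For a massive momentum $q$, define $\alpha$, $\beta$, $m$ and $q_T$ as in
Sec.~III, and let
\begin{gather}
w=2q\cdot k,\qquad R=\sqrt{(\alpha-\beta)^2+4m^2},\nonumber\\
\ell_1=\ln\frac{R+\alpha+\beta}{R-\alpha+\beta},\qquad
\Lambda_1=L_1+\ln\frac{\alpha^2}{m^2}-\ell_1 .
\end{gather}
The exchange $1\leftrightarrow2$ includes $\alpha\leftrightarrow\beta$ and
$U\leftrightarrow V$. The scalar integrals, derived in the Appendix, are
\begin{align}
\mathcal S[1/U]&=L_2-1,\nonumber\\
\Phi\equiv\mathcal S[1/w]&=\frac{\Lambda_1}{\alpha}+\frac{\Lambda_2}{\beta},
\nonumber\\
\Psi_1\equiv\mathcal S[V/(Uw)]&=\frac{\alpha\beta-2m^2}{\alpha^3}(\Lambda_1-1)
-\frac{R}{\alpha^2}+\frac{\ell_1}{\alpha},\nonumber\\
X_1\equiv\mathcal S[V/w^2]&=\frac{\Lambda_1-2}{\alpha^2}
+\frac{R+\alpha+\beta}{2m^2\alpha}. \label{masters}
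\end{align}
After azimuthal averaging, the transverse part of a vector integral with
one massive momentum lies along $q_\perp$. It is fixed by contraction with
$q$. Hence
\begin{align}
K_{12}&=(L_2-1)P_1+(L_1-1)P_2,\nonumber\\
K_{1I}&=\Psi_1P_1+\Phi P_2
+(\alpha\Psi_1+\beta\Phi-L_2+1)\frac{q_\perp}{2q_T^2},\nonumber\\
K_{II}&=X_1P_1+X_2P_2+(\alpha X_1+\beta X_2-\Phi)\frac{q_\perp}{2q_T^2},
\nonumber\\
K_{IJ}&=\int_0^1dy\;K_{II}\big|_{q=yq_I+(1-y)q_J}. \label{K}
\end{align}
The last line uses a Feynman parameter. Equations~(\ref{G1}) and
(\ref{K}) determine the soft gluon term for $t\bar t$, $t\bar tH$,
$t\bar tW$ and similar processes.

\subsubsection{The $gb\to tWg$ channel}

Here $B_{ij}=c_{ij}B$, and we continue $B$ as a function of $2p_1\cdot q$
and $2p_2\cdot q$. For the dipole $(1,2)$ one finds
$d_{12}=-\Omega_{12}e_1$ and $d_{21}=-\Omega_{12}e_2$. The derivatives of
$B$ cancel, and $\mathcal S$ applied to the remainder gives
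\begin{equation}
S_{12}=\big[(L_2-1)(D_1-1)+(L_1-1)(D_2-1)\big]B .
\end{equation}

For the dipole $(1,t)$ put
\[
\Omega=\frac{\alpha}{Uw}-\frac{m^2}{w^2},\qquad
\Theta=2e_2\cdot q=\frac{w-\alpha V+\beta U}{2},\qquad
\Omega'=\frac{w-\Theta}{Uw}.
\]
The contractions that occur are
\[
2e_1\cdot q=w-\Theta,\quad 2q\cdot d_{1t}=-w\Omega,\quad
2P_1\cdot d_{t1}=-U\Omega,\quad 2P_2\cdot d_{t1}=\Omega'-V\Omega .
\]
The braces in Eq.~(\ref{G1}) become
\begin{equation}
\Omega\big[V(D_1-2)+U(D_2-2)\big]+\Omega'+\Omega(U-\Theta)\,\partial_\alpha
+\big[\Omega(V+\Theta)-\Omega'\big]\partial_\beta . \label{integrand}
\end{equation}
Applying $\mathcal S$, we obtain
\begin{equation}
S_{1t}=\big[\nu_1(D_1-2)+\mu_1(D_2-2)+\omega_1\big]B
+(\mu_1-\theta_1)\,\partial_\alpha B
+(\nu_1+\theta_1-\omega_1)\,\partial_\beta B, \label{S1t}
\end{equation}
where
\begin{align}
\nu_1&=\mathcal S[V\Omega]=\alpha\Psi_1-m^2X_1,\nonumber\\
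\mu_1&=\mathcal S[U\Omega]=\alpha\Phi-m^2X_2,\nonumber\\
\omega_1&=\mathcal S[\Omega']=\tfrac12(L_2-1+\alpha\Psi_1-\beta\Phi),\nonumber\\
\theta_1&=\mathcal S[\Theta\Omega]
=\tfrac12\big[\alpha(L_2-1)-m^2\Phi-\alpha\nu_1+\beta\mu_1\big].
\end{align}
The term $S_{2t}$ follows from $1\leftrightarrow2$, with the same function
$B$. Altogether
\begin{equation}
I_S^{gb}=f_gf_b\left[\frac{N_C}{2}(S_{12}+S_{1t})-\frac1{2N_C}S_{2t}\right].
\label{ISgb}
\end{equation}

\subsection{Soft quark contribution}

A soft quark or antiquark can attach singularly only to an incoming leg.
For one helicity, the two diagrams give
\begin{equation}
\mathcal M=\mathcal M_1+\mathcal M_2,\qquad
\mathcal M_i=\frac{a_i}{\langle P_i\,k\rangle}, \label{softq}
\end{equation}
at leading order in $k$, with $a_i$ independent of $k$. The other helicity
has square spinor brackets. The interference is proportional to
$k_\perp/(UV)$ and averages to zero. The squares are constants times $1/U$
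and $1/V$, and the constants are fixed by Eq.~(\ref{AP}). Thus $G_0=0$ and
\begin{equation}
I_S=\tfrac12P_{c1}(1)\,(L_2-1)\,f_1f_2B_{c2}+(1\leftrightarrow2),
\label{ISq}
\end{equation}
where $P_{gq}(1)=C_F$ and $P_{qg}(1)=T_F$. A term is present only if the
corresponding Born process exists.

\subsection{Collinear contribution}

The remaining term of Eq.~(\ref{allpowers}) involves
$h_1(V)=V\partial_UG(0,V)$. Differentiating Eqs.~(\ref{fractions}) and
(\ref{G}) gives
\begin{align}
h_1(V)=Vf_1(\bar x_1/z)f_2\Big\{&\tfrac14(1-z)P_{c1}(z)B_{c2}
\big[(1+z)D_2-(1-z)D_1-4z\big]\nonumber\\
&+z^2\,\partial_UF(0,V)\Big\}, \label{h1}
\end{align}
with $D_1$ evaluated at $\bar x_1/z$.

As already found for color singlets~\cite{AMPP}, the last term is not
fixed by the Born cross section. It can be computed from the ordinary
tree-level matrix element. At fixed $V>0$, the function $U^2|\mathcal M|^2$
is analytic in the two-vector $\mathbf u=\sqrt U\,\mathbf e$. The
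azimuthal average of its quartic part yields
\begin{equation}
\partial_UF(0,V)=\frac{V}{256g_s^2}\,(\nabla_{\mathbf u}^2)^2
\big(U^2|\mathcal M|^2\big)\Big|_{\mathbf u=0}. \label{lap}
\end{equation}
We do not reduce this derivative further. It is the only place where the
treatment of the $t\bar t$ resonance enters.

With $V_0=1/\bar x_1-1$, the finite part is
\begin{equation}
I_C^{(1)}=\int_0^{V_0}\frac{dV}{V^2}\big[h_1(V)-H_{10}-VH_{11}\big]
-\frac{H_{10}}{V_0}+H_{11}\ln V_0 . \label{IC}
\end{equation}
The integrand is bounded. The subtraction constants are known from the
soft limit: $H_{11}$ is the coefficient of $L_1$ in $I_S$, and
$H_{10}=\partial_rG_0(r,1)|_{r=0}$. The latter vanishes for soft quarks.
For $gb\to tWg$,
\begin{align}
H_{10}={}&f_gf_bB\,\frac{c_{1t}(\alpha\beta-3m^2)+c_{2t}\,q_T^2}{\alpha^2},
\label{H10}\\
H_{11}={}&f_gf_b\big[c_{12}(D_2-1)B+c_{1t}Y_1+c_{2t}Z_1\big], \label{H11}
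\end{align}
where
\begin{align}
Y_1={}&\Big[\frac{\alpha\beta-3m^2}{\alpha^2}(D_1-2)+D_2-2
-\frac{m^2}{\alpha^2}\Big]B\nonumber\\
&+\Big(1-\frac{m^2}{\alpha}\Big)\partial_\alpha B
+\Big(\frac{m^2}{\alpha}+\frac{\alpha\beta-2m^2}{\alpha^2}\Big)\partial_\beta B,
\nonumber\\
Z_1={}&\frac{q_T^2}{\alpha^2}\big[(D_1-2)B+\alpha\,\partial_\alpha B
+(1-\alpha)\,\partial_\beta B\big].
\end{align}

\subsection{Complete result}

Combining the soft and collinear terms, we have in every channel
\begin{equation}
\boxed{\;d\sigma_{\rm NLO}=d\sigma_{\rm slicing}(\delta)
+\frac{\alpha_s}{\pi}\,d\Pi\;\delta\left[I_S+I_C^{(1)}+I_C^{(2)}\right]
+O(\delta^2\ln\delta)\;} \label{complete}
\end{equation}
For $tW$, the soft term is given by Eq.~(\ref{ISgb}) or (\ref{ISq}), and
the collinear terms by Eq.~(\ref{IC}) and its mirror image.

The result passes three analytic checks.
\begin{enumerate}
\item As $U\to0$, the derivative terms in Eq.~(\ref{integrand}) vanish
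after multiplication by $UV$. The sum over dipoles gives
$G_1\to(c_{12}+c_{1t})V(D_1-1)f_1f_2B$. Since $c_{12}+c_{1t}$ is the
Casimir of parton 1, this is the expansion of Eq.~(\ref{AP}).
\item For Drell--Yan production only $c_{12}=C_F$ survives. The logarithm
in $E$ is $C_F(2-D_1-D_2)f_1f_2B\,\delta\ln\delta$, as in
Ref.~\cite{Moult}.
\item For a heavy particle produced alone, $\alpha=\beta=m=1$ and $w=U+V$.
Partial fractions give $\nu_1=3\ln2-1-2L_1$, $\mu_1=\theta_1=L_1-\ln2$ and
$\omega_1=\nu_1+\mu_1$, in agreement with Eq.~(\ref{masters}). Both
derivatives drop out of Eq.~(\ref{S1t}), as they must when no Born variable
is left to shift.
\end{enumerate}

The formula also shows which scale controls the error. With
$m_T^2=m_t^2+q_T^2$ and units restored,
\begin{equation}
\delta\,\frac{\alpha\beta-3m^2}{\alpha^2}
=\beta^2\,\frac{s_{\min}(m_T^2-3m_t^2)}{m_T^4}.
\end{equation}
For a top quark emitted along the gluon beam at high energy, $\beta\to1$.
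The expansion parameter is then $s_{\min}/m_T^2$ rather than
$s_{\min}/Q^2$.

\subsection{Conversion to zero-jettiness with Born reference momenta}

Beyond NLO the incoming parton momenta are not collinear safe. One uses
instead $\tau=\sum_k\min(2\bar p_1\cdot k,\,2\bar p_2\cdot k)$, where
$\bar p_i$ is $\bar x_i$ times the hadron momentum. This is the leptonic
definition of Ref.~\cite{Moult}.

For one emission the two halves of phase space are unchanged. In the half
$U<V$ one has $\tau=r\tilde V$, where $\tilde V=V\bar x_1/x_1$ is an
increasing function of $V$. Equation~(\ref{allpowers}) therefore holds for
the cut $\tau>\delta$ with $H$ replaced by
\begin{equation}
\tilde H(r,\tilde V)=H(r,V)\,\frac{\partial\ln V}{\partial\ln\tilde V}.
\end{equation}
Since $\tilde V=V-V^2+O(V^3)$, this replaces $g_1$ by $g_1+g_0$. In
particular $H_{11}\to H_{11}+H_{10}$.

For $gb\to tWg$ the soft term increases by
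$f_gf_bB\,(-2c_{12}+c_{1t}\zeta_1+c_{2t}\zeta_2)$, where
\begin{equation}
\zeta_1=\mathcal S[\max(U,V)\,\Omega]
=\nu_1+\mu_1+1-L_1-\ln\frac{\alpha^2}{m^2}. \label{zeta}
\end{equation}
With a massive emitter $H_{10}\neq0$, so even the logarithm depends on the
choice of reference momenta. For color singlets it does not.

\section{Leading logarithm at NNLO}

In this section the cut is $\tau>\delta$ and the process is $tW$. We
write the NLO error as $E=-\mathcal H\,\delta\ln\delta+O(\delta)$. Thus
$\mathcal H$ is the sum of $H_{11}+H_{10}$ over the two halves of phase
space. The Casimirs of the incoming and emitted partons of the real
process are $C_1$, $C_2$ and $C_k$.

\subsection{Expansion by regions}

We use the expansion by regions in $4-2\epsilon$ dimensions in two forms.
Both are standard, and we do not prove them.

(i) At first subleading power, the second-order spectrum $d\sigma/d\tau$
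is a sum of terms $\tau^{-j\epsilon}$ with $j=1,\dots,4$. Their poles are
at most $\epsilon^{-3}$, and counterterms have at most simple poles
multiplying the NLO spectrum~\cite{Moult}. The term $j=1$ is the hard
one-loop correction to one collinear emission.

(ii) For soft $k$, the one-loop amplitude is a sum of hard, collinear and
soft terms; see Ref.~\cite{Czakon} for soft gluons. The hard term carries
the double pole of the one-loop Born amplitude. The term collinear to $p_i$
is $w_i^{-\epsilon}$ times a rational function whose only $k$-dependent
denominator is $w_i$. The soft term scales as $k^{-2\epsilon}$ relative to
the tree. For $r\to0$ it contains the two behaviors $r^0$ and
$r^{-\epsilon}$.

By (i), the leading poles are $\epsilon^{-3}\sum_jb_j\tau^{-j\epsilon}$.
Finiteness requires $\sum_jb_j=\sum_jjb_j=\sum_jj^2b_j=0$. Hence
\begin{equation}
\frac1{\epsilon^3}\sum_jb_j\tau^{-j\epsilon}
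=\frac{b_1}{\epsilon^3}\,\tau^{-\epsilon}(1-\tau^{-\epsilon})^3
\;\longrightarrow\;b_1\ln^3\tau . \label{consistency}
\end{equation}
This is the consistency relation of Ref.~\cite{Moult}. It remains to find
$b_1$.

\subsection{One-loop poles in the soft and collinear limit}

The infrared poles of the one-loop real amplitude are~\cite{CDT}
\begin{equation}
\mathcal M^{(1)}=\frac{\alpha_s}{4\pi}\left[-\frac{C_1+C_2+C_k}{\epsilon^2}
-\frac2\epsilon\sum_{i=1,2,t}\mathbf T_k\cdot\mathbf T_i\,\ln w_i+\dots\right]
\mathcal M . \label{poles}
\end{equation}
The omitted simple poles contain no logarithms of the $w_i$.

Let $A_h$, $A_1$, $A_2$ and $A_s$ be the coefficients of
$\alpha_s/(4\pi\epsilon^2)$ in the four terms of (ii). For a soft quark
that turns parton $i$ into Born parton $c$, put $\gamma_i=C_c-C_i$. For a
soft gluon put $\gamma_i=0$. With $\mathcal M_i$ from Eq.~(\ref{softq}),
\[
A_h=-(C_1+C_2)\mathcal M-\sum_i\gamma_i\mathcal M_i .
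\]
We match the double pole of Eq.~(\ref{poles}) and its behavior under a
rescaling of $k$. Using $\sum_i\mathbf T_k\cdot\mathbf T_i=-C_k$, this
gives
\[
A_h+A_1+A_2+A_s=-(C_1+C_2+C_k)\mathcal M,\qquad
A_1+A_2+2A_s=-2C_k\mathcal M .
\]
Therefore $A_1+A_2=2\sum_i\gamma_i\mathcal M_i$.

The two differences $A_i-2\gamma_i\mathcal M_i$ are opposite. One has
poles only at $U=0$ and the other only at $V=0$, so both are polynomials
in the spinors of $k$. A polynomial of helicity $\lambda$ has degree at
least $|\lambda|$ in $k$, whereas these terms have degree at most
$|\lambda|-1$. They must vanish, and so
\begin{equation}
A_i=2\gamma_i\mathcal M_i . \label{Ai}
\end{equation}

Now take $U\ll V\ll1$. Let $\hat H$ be the coefficient of $r\tilde V$ in
$\tilde H$. Let $\hat H^{[i]}$ be the same coefficient computed with
$\langle\mathcal M|-2\mathbf T_k\cdot\mathbf T_i|\mathcal M\rangle$ in
place of $|\mathcal M|^2$. By (ii), the one-loop correction to $\hat H$
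has leading poles
\begin{equation}
\frac{\alpha_s}{2\pi\epsilon^2}\left[d_{00}+d_{01}V^{-\epsilon}
+d_{10}U^{-\epsilon}+d_{11}(UV)^{-\epsilon}+d_{02}V^{-2\epsilon}\right].
\end{equation}
For a soft quark only $|\mathcal M_2|^2$ contributes to $\hat H$. The
values of $A_h$ and $A_i$ then give
\begin{equation}
d_{00}=-(C_1+C_2+\gamma_2)\hat H,\qquad d_{01}=2\gamma_2\hat H,\qquad
d_{10}=0 .
\end{equation}
The coefficient of $\ln U$ and the double pole in Eq.~(\ref{poles}) fix
the other two:
\begin{equation}
d_{11}=-\hat H^{[1]},\qquad d_{02}=\hat H^{[1]}-(C_k+\gamma_2)\hat H .
\label{d02}
\end{equation}

The phase space supplies a factor $(UV)^{-\epsilon}$. The terms with no
further power of $U^{-\epsilon}$ are those with $j=1$ in (i). Their third
pole comes from the endpoint integral
$\int_0dV\,V^{-1-(1+l)\epsilon}=-1/[(1+l)\epsilon]+O(1)$. In units of
$(\alpha_s/\pi)^2d\Pi$, this half of phase space contributes
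\begin{equation}
b_1=-\frac12\left(d_{00}+\frac{d_{01}}2+\frac{d_{02}}3\right)
=\frac12\left[(C_1+C_2)\hat H-\frac{d_{02}}3\right]. \label{b1}
\end{equation}

\subsection{Color factors and result}

For a soft gluon, write Eq.~(\ref{low}) as
$\mathcal M^a=\sum_i\mathbf T_i^a\,j_i\mathcal M_0$, with colorless currents
$j_i$. The operator $f^{abc}\mathbf T_1^a\mathbf T_2^b\mathbf T_t^c$
vanishes on the Born state by color conservation. Together with
$if^{abc}\mathbf T^a\mathbf T^b=-\frac12C_A\mathbf T^c$, this gives
\begin{align}
|\mathcal M|^2&=\sum_{i<l}c_{il}\,|(j_i-j_l)\mathcal M_0|^2,\nonumber\\
\langle\mathcal M|-2\mathbf T_k\cdot\mathbf T_1|\mathcal M\rangle
&=C_A\sum_{l=2,t}c_{1l}\,|(j_1-j_l)\mathcal M_0|^2 .
\end{align}
Thus $-d_{02}$ is $C_A$ times the contribution of the dipole $(2,t)$ to
$\hat H$. By Eqs.~(\ref{H10}) and (\ref{H11}), that contribution is
$f_gf_b\,c_{2t}\tilde Z_1$, where
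\begin{equation}
\tilde Z_1=\frac{q_T^2}{\alpha^2}\big[(D_1-1)B+\alpha\,\partial_\alpha B
+(1-\alpha)\,\partial_\beta B\big].
\end{equation}

For a soft quark, $\mathbf T_c=\mathbf T_2+\mathbf T_k$ implies
$\hat H^{[2]}=(C_F-\gamma_2)\hat H$. Also $\sum_i\hat H^{[i]}=2C_F\hat H$.
Equation~(\ref{d02}) then reduces to $-d_{02}=\hat H^{[t]}$. The color
structure is $T^a\otimes T^a$ in the $qb$ and $\bar qb$ channels, and
$T^aT^b$ in the $gg$ channel. On these structures
$-2\mathbf T_k\cdot\mathbf T_t$ has expectation values $2/N_C$,
$N_C-2/N_C$ and $1/[N_C(N_C^2-1)]$, respectively.

We add the two halves of phase space and integrate
Eq.~(\ref{consistency}) up to $\tau=\delta$. The second-order term missed
by leading-power slicing is
\begin{equation}
\boxed{\;\Big(\frac{\alpha_s}{\pi}\Big)^2d\Pi\;
\frac{\delta\ln^3\delta}{2}\left[(C_1+C_2)\,\mathcal H+\frac{\mathcal K}{3}\right]
+O(\delta\ln^2\delta)\;} \label{nnlo}
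\end{equation}
with the following coefficients:
\begin{center}
\begin{tabular}{c|c|c|c}
channel & $C_1+C_2$ & $\mathcal H$ & $\mathcal K$\\ \hline
$gb$ & $C_A+C_F$ & $H_{11}+H_{10}+(1\leftrightarrow2)$ &
$C_Af_gf_b\,(c_{2t}\tilde Z_1+c_{1t}\tilde Z_2)$\\
$qb$ & $2C_F$ & $\frac12C_Ff_qf_bB$ & $2\mathcal H/N_C$\\
$\bar qb$ & $2C_F$ & $\frac12C_Ff_{\bar q}f_bB$ & $(N_C-2/N_C)\,\mathcal H$\\
$gg$ & $2C_A$ & $\frac12T_Ff_gf_g\,(B_{gb}+B_{bg})$ &
$\mathcal H/[N_C(N_C^2-1)]$
\end{tabular}
\end{center}
In the other channels $b_1=0$, so they have no $\delta\ln^3\delta$ term.

For color singlet production $\mathcal K=0$. The ratio of the NNLO to the
NLO logarithm is then $-2(C_1+C_2)(\alpha_s/4\pi)\ln^2\delta$. This
reproduces the factors $-4C_F$ and $-2(C_F+C_A)$ of Ref.~\cite{Moult}. For
$tW$, using that ratio alone would miss $\mathcal K$.

The factor $1/3$ has a simple interpretation, which we give only as a
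cross-check. A gluon radiated along beam 1 by the dipole $(2,t)$ is
uncorrelated in color with that beam. It raises the total Casimir in that
direction by $C_A$. Vetoing softer gluons with $\tau<U'<V'<V$ then costs
an extra $(\alpha_s/2\pi)\,C_A\ln^2(V/\tau)$. The average over $\ln V$
between $\ln\tau$ and $0$ is $(\alpha_s/2\pi)(C_A/3)\ln^2\tau$, in
agreement with Eq.~(\ref{nnlo}).

\section{Conclusion}

We have carried the one cutoff treatment of $tW$ production beyond leading
power. At NLO the slicing error is given to all powers by
Eq.~(\ref{allpowers}). Its first term, Eq.~(\ref{complete}), requires the
Born cross section, its first derivatives, and one integral per beam over
a derivative of the real matrix element. The same formula applies to any
number of massive colored particles. Including it improves the convergence
by a full power of $s_{\min}$.

Within the expansion by regions, we also obtained the dominant NNLO
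correction, Eq.~(\ref{nnlo}). The lower NNLO logarithms remain open. Our
results are analytic, and we have not studied them numerically.

\appendix
\section{Useful formulae}

Measuring $\phi$ from the transverse momentum of $q$, we have
$w=\alpha V+\beta U-2q_T\sqrt{UV}\cos\phi$. At $(U,V)=(r,1)$,
\begin{equation}
\Big\langle\frac1w\Big\rangle=\frac1{\rho},\qquad
\Big\langle\frac1{w^2}\Big\rangle=\frac{\alpha+\beta r}{\rho^3},\qquad
\rho^2=\alpha^2-2\kappa r+\beta^2r^2,
\end{equation}
where $\kappa=\alpha\beta-2m^2$. The endpoint values are $\rho(0)=\alpha$
and $\rho(1)=R$. Direct differentiation shows that
\begin{align}
\frac{d}{dr}\ln(\beta\rho+\beta^2r-\kappa)&=\frac\beta\rho,&
\frac{d}{dr}\ln\frac{\alpha\rho+\alpha^2-\kappa r}{r}&=-\frac{\alpha}{r\rho},
\nonumber\\
\frac{d}{dr}\,\frac\rho r&=\frac{\kappa}{r\rho}-\frac{\alpha^2}{r^2\rho},&
\frac{d}{dr}\,\frac{\beta r-\alpha}{\rho}&=\frac{2m^2(\alpha+\beta r)}{\rho^3}.
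\end{align}
We also use $\alpha(R+\alpha-\beta)+2m^2=2m^2e^{\ell_1}$. With the
prescription of Eq.~(\ref{S}), the integrals from 0 to 1 are
\begin{align}
\int\frac{dr}{\rho}&=\frac{\ell_2}{\beta},&
\int\frac{dr}{r\rho}&=\frac{\Lambda_1}{\alpha},\nonumber\\
\int\frac{dr}{r^2\rho}&=\frac{\kappa(\Lambda_1-1)}{\alpha^3}-\frac R{\alpha^2},&
\int\frac{\alpha+\beta r}{\rho^3}\,dr&=\frac{R+\beta-\alpha}{2m^2R}.
\label{basic}
\end{align}
The second integral plus its mirror image is $\Phi$. The third plus the
mirror image of the first is $\Psi_1$.

Since $\partial w/\partial\alpha=V$ at fixed $\beta$ and $q_T$, we have
$X_1=-\partial\Phi/\partial\alpha$ with those two variables fixed. To take
the derivative, write $R^2=(\alpha+\beta)^2-4q_T^2$ and
\[
\Lambda_1=L_1+\ln\frac{4\alpha^2}{(R+\alpha+\beta)(R+\alpha-\beta)} .
\]
Then
\begin{equation}
X_1=\frac{\Lambda_1-2}{\alpha^2}+\frac{2(R+\alpha)}{\alpha R(R+\alpha-\beta)}
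+\frac{2}{R(R-\alpha+\beta)} .
\end{equation}
This reduces to Eq.~(\ref{masters}) because $R^2-(\alpha-\beta)^2=4m^2$.

Finally, Eq.~(\ref{basic}) gives
$\mathcal S[\min(U,V)\,\Omega]=\Lambda_1+\ell_1-1$. Subtracting this from
$\nu_1+\mu_1$ proves Eq.~(\ref{zeta}).

\end{document}
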